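\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=35mm,right=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]

\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Fpx}{\mathbb{F}_{p}^{\times}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

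\title{On large incomplete Kloosterman sums: a proof by Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $t:\Fp\to\mathbb{C}$, let $M(t)$ be the largest modulus of a partial sum of $t$, divided by $\sqrt p$. Bonolis proved that
\[
M(e(\tfrac{ax+\overline{x}}{p}))\geq\Big(\frac{1-\varepsilon}{\sqrt2\pi}+o(1)\Big)\log\log p
\]
for $\gg_\varepsilon p^{1-\log 4/(\log p)^{\varepsilon}}$ values of $a\in\Fpx$, and likewise for all $2$-coherent families of trace functions. We give a short proof, which consists in averaging a single partial sum against an explicit nonnegative product. It also shows that the maximum over $a$ is at least $\frac2\pi\log\log p-O(1)$, which removes a term of order $\log\log\log p$ from earlier bounds.
\end{abstract}

\section{Introduction}

To a function $t:\Fp\to\mathbb{C}$ we attach its incomplete sums and their maximum,
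\[
S(t,H):=\frac1{\sqrt p}\sum_{0\le x<H}t(x),\qquad M(t):=\max_{0\le H<p}|S(t,H)|,
\]
as well as its Fourier transform
\[
K(n):=-\frac1{\sqrt p}\sum_{x\in\Fp}t(x)e\Big(\frac{nx}p\Big),\qquad e(z):=e^{2\pi iz}.
\]
When $K$ is bounded, the P\'olya--Vinogradov inequality gives $M(t)\ll\log p$. We are concerned with bounds in the opposite direction.

\subsubsection*{Kloosterman sums, Birch sums and the lower bounds}

The two basic cases are the following, with $a,b\in\Fpx$.
\begin{itemize}
\item[$i)$] \textit{Kloosterman sums.} Here $t(x)=e(\frac{ax+b\overline x}p)$, where $x\overline x=1$, and $t(0)=0$. The complete sum divided by $\sqrt p$ is written $\Kl(a,b;p)$.
\item[$ii)$] \textit{Birch sums.} Here $t(x)=e(\frac{ax+bx^3}p)$.
\end{itemize}
In both cases $K$ is real, since $t(-x)=\overline{t(x)}$, and $|K|\le2$ by Weil's bound. The next two statements are Theorems 1.2 and 1.3 of Bonolis \cite{Bon}, with the larger constant $2/\pi$ in place of $1/(\sqrt2\pi)$.

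\begin{thm}\label{thm:a}
Given $0<\varepsilon<1$ and a prime $p$, the inequality
\[
M(e(\tfrac{ax+\overline x}p))\ge\frac{2(1-\varepsilon)}\pi\log\log p-O_\varepsilon(1)
\]
holds for $\gg_\varepsilon p^{1-\log4/(\log p)^\varepsilon}$ values of $a\in\Fpx$. So does the corresponding inequality for $M(e(\frac{ax+x^3}p))$.
\end{thm}

\begin{thm}\label{thm:m}
Given $0<\varepsilon<1$, an integer $m$ and a prime $p\nmid m$, the inequality
\[
M(e(\tfrac{ax+b\overline x}p))\ge\frac{2(1-\varepsilon)}\pi\log\log p-O_\varepsilon(1)
\]
holds for $\gg_\varepsilon p^{1-\log4/(\log p)^\varepsilon}$ points $(a,b)\in(\Fpx)^2$ of the curve $ab=m$. So does the corresponding inequality for $M(e(\frac{ax+bx^3}p))$, on each of the curves $b=ma^3$ and $a=mb^3$.
\end{thm}

Both cubic curves occur in \cite{Bon}, in Example 1.1 and Theorem 1.3 respectively. All these results, and Bonolis's general theorem on $2$-coherent families, are cases of Theorem \ref{thm:main} below. That theorem also gives, for large $p$,
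\begin{equation}\label{eq:max}
\max_{a\in\Fpx}M(e(\tfrac{ax+\overline x}p))\ge\frac2\pi\log\log p-12 .
\end{equation}

\subsubsection*{Remarks and earlier work}

\begin{itemize}
\item[$i)$] Bonolis truncates the Fourier expansion of the partial sums with the Fej\'er kernel. He then counts the $a$ for which many complete sums lie in prescribed intervals, using symmetric power sheaves and trigonometric minorants in many variables. None of these steps is needed here. We control the complete sums only in weighted mean. The high frequencies have weighted mean almost zero, so there is nothing to truncate.

\item[$ii)$] The constant $2/\pi$ is due to Lamzouri \cite{Lam}. His result was extended to general families by Autissier, Bonolis and Lamzouri \cite{ABL}. As they do, we work with the imaginary part of the sum over $0\le x<p/2$. They compare its Laplace transform with that of a random model by means of high moments, evaluate the latter asymptotically, and apply the saddle-point method. We replace these steps by one weighted first moment and the Cauchy--Schwarz inequality.

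The distribution estimates of \cite{ABL}, and their refinement by Lebreton \cite{Leb}, are more precise than ours where they apply. They reach values up to $\frac2\pi(\log\log p-2\log\log\log p)-O(1)$, and so do not give \eqref{eq:max}.

\item[$iii)$] Averaging against a Riesz product is a classical device, going back to Sidon's theorem on lacunary series. It is related to the resonance method \cite{Sou}. The closest precedent is Montgomery's lower bound $\frac2\pi\sqrt p\log\log p$ for Fekete polynomials \cite{Mon}, where the weight is a product of factors $1\pm(\frac{a+n}p)$. Our argument adapts this idea to the Sato--Tate law. The direct analogue, with factors $1\pm\frac12\Kl(a+n,1;p)$, gives only the constant $1/(2\pi)$, which is too small for Bonolis's theorem. We therefore raise the $n$-th factor to the power $\lfloor\sqrt{N/|n|}\rfloor$. This keeps the total degree $O(N)$ and loses only $O(1)$ in the lower bound.

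\item[$iv)$] The algebraic input is the same as in \cite{KS,Bon,Lam,ABL}: Deligne's theorem and the Goursat--Kolchin--Ribet criterion. They enter through a standard estimate for sums of products (see \cite{FKM1,Per}), which we prove as Lemma \ref{lem:prod}. No result of \cite{Bon,Lam,ABL} is used. The estimates of \cite{Bon} for the moments of $M$ are a separate matter, which we do not treat.
\end{itemize}

\subsection{Notation and the general statement}

By a sheaf we mean a middle-extension $\ell$-adic sheaf on $\mathbb{P}^1_{\Fp}$, pure of weight $0$. Its conductor is $c(\cK):=\rank(\cK)+|\sing(\cK)|+\sum_x\Swan_x(\cK)$. Two sheaves $\cK,\cK'$ are \textit{twists} of each other if $\cK'\cong\cK\otimes\cL$ geometrically on a dense open set, for some $\cL$ of rank $1$. A sheaf is \textit{of type $\SL_2$} if it has rank $2$ and its arithmetic and geometric monodromy groups both equal $\SL_2$.

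\begin{defn}\label{def:adm}
A family $(t_a)_{a\in\Fpx}$ of functions on $\Fp$, with Fourier transforms $K_a$, is \textit{$C$-admissible} if:
\begin{itemize}
\item[$i)$] $K_a(n)\in[-2,2]$ for all $a$ and $n$;
\item[$ii)$] for each $n\in\Fpx$ there is a sheaf $\cK_n$ of type $\SL_2$, with $c(\cK_n)\le C$, whose trace at every lisse point $a\in\Fpx$ is $K_a(n)$;
\item[$iii)$] $\cK_n$ and $\cK_{n'}$ are not twists of each other if $n\ne n'$.
\end{itemize}
\end{defn}

\begin{examp}\label{ex}
For $p\ge13$, the families below are $C$-admissible with $C$ independent of $p$.
\begin{itemize}
\item[$i)$] \textit{The $2$-coherent families of \cite{Bon}.} In such a family, $t_1$ is the trace function of a Fourier sheaf of conductor at most a constant $C_0$, and $K_a(n)=K_1(\tau_n\cdot a)$ with distinct $\tau_n\in\PGL_2(\Fp)$. The Fourier transform $\cK$ of this sheaf is assumed $2$-bountiful: it is of type $\SL_2$, and $\gamma^*\cK$ is not a twist of $\cK$ for $1\ne\gamma\in\PGL_2(\Fp)$.

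We have $c(\cK)\le10C_0^2$ by \cite[Proposition 8.2]{FKM2}, so $\cK_n:=\tau_n^*\cK$ satisfies $(ii)$ and $(iii)$. At a lisse point the trace of $\cK$ is $\alpha+\alpha^{-1}$ with $|\alpha|=1$. At a singular point the stalk is either zero or the line fixed by a unipotent inertia group. In the latter case Frobenius scales that group by $p^{-1}$ and has determinant $1$, so it acts on the line by $\pm p^{-1/2}$. Thus $(i)$ holds as well.

\item[$ii)$] \textit{Kloosterman sums.} The function $u\mapsto-\Kl(u,1;p)$ is the trace function on $\Fpx$ of the Kloosterman sheaf, which has conductor $5$ and is $2$-bountiful (\cite[Theorem 11.1]{Ka2}, \cite[\S3]{FKM1}). For $t_a=e(\frac{ax+\overline x}p)$, let $\cK_n$ be its pullback by $a\mapsto a+n$. For $t_a=e(\frac{ax+m\overline{ax}}p)$, use $a\mapsto m+mn/a$.

\item[$iii)$] \textit{Birch sums.} The Fourier transform of $e(mx^3/p)$ is the trace function of a sheaf $\cA_m$ of type $\SL_2$, lisse on the affine $u$-line, with $\Swan_\infty=3$ (\cite[Theorems 17 and 19]{Ka1}, \cite[\S7.13]{Ka3}). Wild inertia at $\infty$ acts by the Artin--Schreier characters of $\pm\kappa u^{3/2}$, for some $\kappa\neq0$ \cite[Lemma 2.2]{HR}. This sheaf is invariant under scaling $u$ by cube roots of unity, so it need not be bountiful, and we check $(iii)$ directly. Take $\cK_n$ as follows.
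\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|l}
t_a(x)&\cK_n&\tau_n(a)&\text{polar part of }\tau_n^{3/2}\\ \hline
e(\frac{ax+x^3}p)&\tau_n^*\cA_1&a+n&a^{3/2}+\frac{3n}2a^{1/2}\ \text{ at }\infty\\
e(\frac{ax+ma^3x^3}p)&\tau_n^*\cA_m&1+n/a&n^{3/2}(a^{-3/2}+\frac3{2n}a^{-1/2})\ \text{ at }0\\
e(\frac{ma^9x+a^3x^3}p)&\tau_n^*\cA_1&ma^8+n/a&m^{3/2}(a^{12}+\frac{3n}{2m}a^3)\ \text{ at }\infty
\end{array}
\]
Condition $(ii)$ holds because $1\le\deg\tau_n\le9$ and $\SL_2$ is connected. If $\cK_{n'}\cong\cK_n\otimes\cL$, then taking determinants shows that $\cL$ has order at most $2$, hence is tame. The polar parts for $n$ and $n'$, whose orders are less than $p$, must then agree up to sign. The ratio of their two coefficients gives $n=n'$.
\end{itemize}
\end{examp}

\begin{thm}\label{thm:main}
Let $(t_a)_{a\in\Fpx}$ be $C$-admissible, with $p$ large enough in terms of $C$. For every real $N$ with $1\le N\le\frac1{10}\log p$ there is a set $S_p\subset\Fpx$ such that
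\begin{itemize}
\item[$i)$] $M(t_a)\ge\frac2\pi\log N-10$ for all $a\in S_p$,
\item[$ii)$] $|S_p|\ge2^{-8N}(p-1)$.
\end{itemize}
\end{thm}

The choice $N=\frac1{10}\log p$ gives \eqref{eq:max}. The choice $N=\frac14(\log p)^{1-\varepsilon}$, for which $2^{-8N}=p^{-\log4/(\log p)^\varepsilon}$, gives the following strengthening of \cite[Theorem 1.9]{Bon}.

\begin{cor}\label{cor}
Let $0<\varepsilon<1$. In a $C$-admissible family, and in particular in a $2$-coherent family, there are $\gg p^{1-\log4/(\log p)^\varepsilon}$ values of $a\in\Fpx$ with
\[
M(t_a)\ge\frac{2(1-\varepsilon)}\pi\log\log p-O_{\varepsilon,C}(1).
\]
\end{cor}

For $p$ bounded in terms of $\varepsilon$ and $C$, the inequality holds trivially for all $a$. Theorems \ref{thm:a} and \ref{thm:m} follow from the corollary and Example \ref{ex}. For the curve $a=mb^3$ we use the last row of the table, noting that $a\mapsto(ma^9,a^3)$ is at most three-to-one.

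\section{Proof of Theorem \ref{thm:main}}

We write $\langle f(a)\rangle:=\frac1{p-1}\sum_{a\in\Fpx}f(a)$. Frequencies $n$ always range over the integers with $0<|n|<p/2$. Error terms depend only on $C$.

\subsubsection*{First step: Fourier expansion at the midpoint}

Put $F(a):=\operatorname{Im}S(t_a,\frac{p+1}2)$, so that $M(t_a)\ge F(a)$. Since $K_a$ is real, Fourier inversion gives
\begin{equation}\label{eq:F}
F(a)=\sum_nc_nK_a(n),\qquad c_n:=\frac1p\sum_{0\le x<p/2}\sin\frac{2\pi nx}p=\frac{\cos(\pi n/p)-(-1)^n}{2p\sin(\pi n/p)}.
\end{equation}
For odd $n$ we have $c_n=\frac1{2p}\cot\frac{\pi n}{2p}=\frac1{\pi n}+O(\frac1p)$. For even $n$ we have $c_n=-\frac1{2p}\tan\frac{\pi n}{2p}=O(\frac1p)$. In particular
\begin{equation}\label{eq:c}
\sum_n|c_n|\ll\log p,\qquad\sum_nc_n^2=\frac14+o(1).
\end{equation}
We want a weight under which $K_a(n)$ has mean close to $2\sgn(n)$ for small odd $n$, and mean close to $0$ for large $n$. Let
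\[
d_n:=\big\lfloor\sqrt{N/|n|}\big\rfloor\quad\text{for odd }n,\qquad d_n:=0\quad\text{for even }n.
\]
Note that $d_n=0$ if $|n|>N$.

\begin{prop}\label{prop}
Under the hypotheses of Theorem \ref{thm:main}:
\begin{itemize}
\item[$i)$] $\langle K_a(n)K_a(n')\rangle=\mathbf 1_{n=n'}+O(p^{-1/2})$ for all $n,n'$;
\item[$ii)$] there is a function $W:\Fpx\to[0,2^{4N}]$ such that, for all $n$,
\[
\langle W(a)\rangle=1+O(p^{-1/20}),\qquad\langle W(a)K_a(n)\rangle=\sgn(n)\frac{2d_n}{d_n+3}+O(p^{-1/20}).
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, given the proposition]
Let $V:=\frac2\pi\log N-10$. If $V\le0$ we can take $S_p=\Fpx$. So assume $V>0$, and let $S_p:=\{a\in\Fpx:F(a)\ge V\}$. By \eqref{eq:F}, \eqref{eq:c} and part $(ii)$,
\[
\langle W(a)F(a)\rangle=\frac2\pi\sum_{\substack{1\le n\le N\\ n\text{ odd}}}\frac1n\Big(2-\frac6{d_n+3}\Big)+o(1)
\ge\frac2\pi\log N-\frac{12}\pi\sum_{1\le n\le N}\frac1{\sqrt{nN}}+o(1).
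\]
The last sum is at most $2$, and $24/\pi<8$, so the right side is at least $V+2+o(1)$. Also $V\langle W(a)\rangle=V+o(1)$. By part $(i)$ and \eqref{eq:c}, we have $\langle F(a)^2\rangle=\frac14+o(1)$. For large $p$, the Cauchy--Schwarz inequality therefore gives
\[
1\le\big\langle W(a)(F(a)-V)\big\rangle\le2^{4N}\big\langle\mathbf 1_{S_p}(a)F(a)\big\rangle\le2^{4N}\Big(\frac{|S_p|}{p-1}\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsubsection*{Second step: sums of products}

Let $X$ and the $X_n$ be independent random variables with the Sato--Tate density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. This is the law of the trace of a Haar-random element of $\SU_2$. It is symmetric and has variance $1$.

\begin{lem}\label{lem:prod}
In a $C$-admissible family, for all $k\ge0$ and all $n_1,\dots,n_k$, not necessarily distinct,
\[
\langle K_a(n_1)\cdots K_a(n_k)\rangle=\E(X_{n_1}\cdots X_{n_k})+O(4^kp^{-1/2}).
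\]
\end{lem}

\begin{proof}
We use two standard theorems.
\begin{itemize}
\item[$a)$] \textit{The Goursat--Kolchin--Ribet criterion} \cite[Proposition 1.8.2]{Ka3}. If no two of $r$ sheaves of type $\SL_2$ are twists of each other, then their direct sum has geometric monodromy group $\SL_2^r$.
\item[$b)$] \textit{Deligne's theorem} \cite{Del}, combined with the trace formula and the Euler--Poincar\'e formula (see \cite[Chapters 2 and 3]{Ka2} or \cite[\S2.1]{Per}). Let $\cG$ be lisse and pure of weight $0$ on $U=\mathbb{P}^1_{\Fp}\setminus T$, where $T$ is a finite nonempty set of geometric points. Suppose that Frobenius acts trivially on the geometric coinvariants of $\cG$, and let $\mu$ be their dimension. Then the trace function $t_\cG$ satisfies
\[
\Big|\sum_{a\in U(\Fp)}t_\cG(a)-\mu p\Big|\le\sqrt p\sum_{x\in T}\big(\rank(\cG)+\Swan_x(\cG)\big).
\]
\end{itemize}
We may assume $k\ge1$. Let $T$ consist of $0$, $\infty$ and the singularities of the $\cK_{n_j}$. Let $\cG:=\cK_{n_1}\otimes\dots\otimes\cK_{n_k}$ on $U$; it has rank $2^k$. If the $n_j$ take $r$ distinct values, the arithmetic fundamental group acts on $\cG$ through $\SL_2^r$. By $(a)$, the geometric fundamental group already has Zariski dense image there. So Frobenius acts trivially on the coinvariants, and orthogonality of characters on $\SU_2^r$ gives $\mu=\E(X_{n_1}\cdots X_{n_k})\le2^k$.

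A ramification group that acts trivially on every factor acts trivially on $\cG$. Hence each break of $\cG$ at $x$ is at most the largest break of a factor, and $\Swan_x(\cG)\le2^k\sum_j\Swan_x(\cK_{n_j})$. The bound in $(b)$ is thus at most $Ck2^k\sqrt p$. There are at most $Ck$ points of $\Fpx$ outside $U$, and each contributes at most $2^k$ in modulus. Dividing by $p-1$ and using $k\le2^k$ proves the lemma.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop} via a Riesz product}

Part $(i)$ is the case $k=2$ of Lemma \ref{lem:prod}. For part $(ii)$, define
\[
W(a):=\frac1Z\prod_n\Big(1+\frac{\sgn(n)K_a(n)}2\Big)^{d_n},\qquad Z:=\prod_n\E\Big[\Big(1+\frac X2\Big)^{d_n}\Big].
\]
Jensen's inequality gives $Z\ge1$. Each linear factor of $W$ lies in $[0,2]$, and the number of these factors is
\[
D:=\sum_nd_n\le2\sum_{1\le n\le N}\sqrt{N/n}\le4N.
\]
Hence $0\le W\le2^{4N}$.

Expand the product in $\langle W(a)\rangle$ and in $\langle W(a)K_a(n)\rangle$, and apply Lemma \ref{lem:prod} to each monomial. This replaces every $K_a(h)$ by $X_h$ and the average by an expectation, with a total error
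\[
\ll p^{-1/2}\sum_{k=0}^D\binom Dk2^{-k}4^{k+1}=4\cdot3^Dp^{-1/2}\ll p^{-1/20}.
\]
Here we used $D\le\frac25\log p$ and $\frac25\log3<\frac9{20}$. By independence and symmetry, the two expectations are respectively
\[
1\qquad\text{and}\qquad\sgn(n)\,\frac{\E[X(2+X)^{d_n}]}{\E[(2+X)^{d_n}]}.
\]
Finally, for every integer $d\ge0$, the function
\[
\big(2d-(d+3)x\big)(2+x)^d\sqrt{4-x^2}
\]
is the derivative of $(2+x)^d(4-x^2)^{3/2}$, so its integral over $[-2,2]$ vanishes. The quotient of expectations above is therefore $2d_n/(d_n+3)$. This proves the proposition, and with it Theorem \ref{thm:main}.\qed

\end{document}
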